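# Ordering time and spatio-temporal correlations after a Mott insulator to superfluid quench in the Bose-Hubbard model: Exact results at large coordination number

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how a Mott insulator orders after a sudden quench into the superfluid regime of the Bose-Hubbard model at large coordination number $z$. For hopping of long range $R$ in any fixed dimension $d$, with no occupation cutoff, we prove that order appears at a time $T\simeq(\ln z+\frac d2\ln\ln z)/2\gamma$, where $\gamma$ is the growth rate of the uniform mode. We obtain all multi-time correlation functions of coarse-grained observables around this time, including their nonlinear saturation, uniformly in the volume. They are averages of a single Gutzwiller orbit over a Gaussian random field. For nearest-neighbour hopping and any fixed occupation cutoff, we prove that the Mott state instead survives for a time at least proportional to $z$, at every coupling.

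## 1. Introduction

Bosons in an optical lattice can be prepared in a Mott insulator and then driven quickly to parameters at which the ground state is a superfluid [1–3]. These experiments are described by the Bose-Hubbard model (BHM) [4]. The initial state has no preferred phase, so the condensate has to grow out of quantum fluctuations. One would like to know when it appears, how large the ordered regions are, and what the correlations are while it forms.

In more than one dimension, such quenches have been simulated with tensor networks [5] and with time-dependent Gutzwiller theory [6]. Building on Refs. [7,8], Fitzpatrick and Kennett [9] derived strong-coupling equations of motion for the order parameter and the two-point functions in both phases. Their equations are closed at the Hartree-Fock-Bogoliubov (HFB) level with a static vertex, and carry no estimate of the error. They have since been applied to quenches within the Mott phase [10,11].

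A large coordination number $z$ provides a control parameter. Gutzwiller dynamics is exact at fixed times on the complete graph [12,13]. Farhat, Périce and Petrat proved the same for the hypercubic lattice as $d\to\infty$, with an error bound $Ce^{C(1+t^7)}/\sqrt d$ [14]. The Mott state is a stationary Gutzwiller solution, so these results do not describe its decay. The work closest to ours is that of Navez and Schützhold [15], who found at first order in $1/z$ that correlations grow exponentially and that phase coherence spreads diffusively. Their expansion ends when this growth saturates, at times of order $\ln z$. The saturation time and domain size have also been estimated by scaling arguments [16].

For classical dissipative systems, Suzuki [17] and Kawasaki, Yalabik and Gunton [18] proposed that saturation is described by a nonlinear function of a Gaussian random field. De Masi, Orlandi, Presutti and Triolo proved a result of this kind for Glauber dynamics with long-range interactions [19].

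Here we follow the unitary dynamics of the BHM beyond the linear stage, with two main results. First, for long-range hopping we obtain the exact space and time dependence of correlations while the condensate forms. This solves, in a controlled limit, the quench problem for which the equations of Ref. [9] were designed. Second, we show that $\ln z$ is not a general lifetime. With nearest-neighbour hopping and an occupation cutoff, the Mott state lasts for a time at least linear in $z$.

Section 2 defines the model and Section 3 gives the equations of motion that we need. Both results are stated and derived in Section 4 and discussed in Section 5. The appendices contain the technical estimates.

## 2. Model and formalism

On the lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$ we take, for $t>0$,

$$
H=\sum_x h_x-\lambda\sum_{x,y}w_{xy}a_x^\dagger a_y,\qquad h=\frac U2(n-n_0)^2+\frac\lambda2(n-n_0),\tag{1}
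$$

with $U,\lambda>0$, integer $n_0\ge1$ and $\sum_yw_{xy}=1$. This is the BHM with hopping $J_{xy}=\lambda w_{xy}$ and chemical potential $\mu=U(n_0-\frac12)-\frac\lambda2$. Any other $\mu$ only multiplies correlation functions by phases.

The initial state is $\Psi_0=\bigotimes_x|n_0\rangle$, and operators with a time argument are in the Heisenberg picture. We write $\int_k=|\Lambda|^{-1}\sum_k$ and use the maximum norm for distances on $\Lambda$. The constants $C,c>0$ may change from line to line.

### 2.1. Hopping kernels

For *nearest-neighbour* hopping, $w_{xy}=1/z$ on neighbouring sites, $z=2d$, and the Fourier transform is $\hat w_k=d^{-1}\sum_i\cos k_i$.

For *long-range* hopping of integer range $R$,

$$
w_{xy}=\frac1z\prod_{i=1}^d\Big(1-\frac{|x_i-y_i|}R\Big)_+,\qquad z=R^d,\qquad \hat w_k=\prod_{i=1}^d\frac{\sin^2(Rk_i/2)}{R^2\sin^2(k_i/2)}.\tag{2}
$$

Here $0\le\hat w_k\le1$ and $\int_k\hat w_k=1/z$. The diagonal term only shifts $\mu$ by $\lambda/z$. The kernel factorises as $w_{xy}=\sum_r\chi_{rx}\chi_{ry}$, where $\chi_{rx}=1/z$ for $x-r\in\{0,\dots,R-1\}^d$ and vanishes otherwise.

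### 2.2. Particle and hole operators

On one site let $q=1-|n_0\rangle\langle n_0|$, $\nu=|n-n_0|$, and

$$
u=|n_0\rangle\langle n_0+1|+|n_0-1\rangle\langle n_0|,\qquad v=-i\big(|n_0\rangle\langle n_0+1|-|n_0-1\rangle\langle n_0|\big).
$$

With $\eta_\pm=\sqrt{n_0+1}\pm\sqrt{n_0}$,

$$
a=\tfrac12(\eta_+u+i\eta_-v)+qaq .\tag{3}
$$

We call a single-site operator $o$ a *finite matrix* if it has finitely many nonzero elements in the occupation basis. Its coarse-grained version is $O_r=\sum_yw_{ry}o_y$. The coarse-grained boson field is $B_r=\sum_yw_{ry}a_y$.

## 3. Equations of motion

Any single-site operator obeys

$$
i[H,o_x]=i[h,o]_x-i\lambda\big([a^\dagger,o]_xB_x+B_x^\dagger[a,o]_x\big).\tag{4}
$$

### 3.1. One-loop approximation

Take $o=u,v$ in Eq. (4), replace the commutators with $a$ and $a^\dagger$ by their values in $|n_0\rangle$, and drop $qaq$. The pair $(u_k,v_k)^{\mathsf T}$ then evolves with the generator

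$$
\mathcal L_k=-\frac i2(\lambda-\lambda_k)+\begin{pmatrix}0&\alpha_k\\ \beta_k&0\end{pmatrix},\qquad \alpha_k=\frac{U-\eta_-^2\lambda_k}2,\quad \beta_k=\frac{\eta_+^2\lambda_k-U}2,\tag{5}
$$

where $\lambda_k=\lambda\hat w_k$. This is the one-loop theory of Refs. [7,9,15]. Its propagator is

$$
e^{t\mathcal L_k}=e^{-i(\lambda-\lambda_k)t/2}\Big[\cosh\gamma_kt+\frac{\sinh\gamma_kt}{\gamma_k}\begin{pmatrix}0&\alpha_k\\ \beta_k&0\end{pmatrix}\Big],\qquad \gamma_k^2=\frac{(\lambda_k-\lambda_-)(\lambda_+-\lambda_k)}4,\tag{6}
$$

with $\lambda_\pm=\eta_\pm^2U$. The value $\lambda_-$ is the tip of the mean-field Mott lobe.

Except in Section 4.2, we use long-range hopping and assume

$$
\lambda_-<\lambda<(2n_0+1)U,\tag{7}
$$

so that $k=0$ is the fastest growing mode. For $n_0=1$ this reads $3-2\sqrt2<\lambda/U<3$. We write $\alpha,\beta,\gamma$ for the values at $k=0$. The unstable eigenvector of $\mathcal L_0$ is

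$$
\mathbf e=c_0^{-1}(1,\gamma/\alpha)^{\mathsf T},\qquad c_0=\tfrac12(\eta_++i\eta_-\gamma/\alpha).
$$

For a test function $f:\Lambda\to\mathbb C^2$ let $D(f)=\sum_y(f^1_yu_y+f^2_yv_y)$. The one-loop evolution maps $D(f)$ to $D(S_tf)$, which defines $S_t$. Let $w^{x,j}$ be the test function whose $j$th component is $y\mapsto w_{xy}$ and whose other component vanishes. Then

$$
|(S_tw^{x,j})_y|\le\frac Cz\min\big\{(1+t)e^{\gamma t},\ e^{C_1t-2|x-y|/R}\big\}.\tag{8}
$$

The first bound follows from Eq. (6) by Fourier inversion. The second holds because the generator is bounded in the norm $\sup_y|f_y|e^{2|x-y|/R}$.

### 3.2. The unstable Gutzwiller orbit

The uniform Gutzwiller equation for a single-site state $g$, whose overall phase we ignore, is

$$
i\dot g=H_{\rm MF}\,g,\qquad H_{\rm MF}=h-\lambda(\phi a^\dagger+\phi^*a),\qquad \phi=\langle g|a|g\rangle .\tag{9}
$$

Let $\mathbf m=(\langle g|u|g\rangle,\langle g|v|g\rangle)^{\mathsf T}$. We show in Appendix A that for each $\zeta\in\mathbb C$ exactly one solution satisfies

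$$
\|\nu^pg(s)\|\le C_pe^{\gamma s}\quad(p\ge1),\qquad \mathbf m(s)=\zeta e^{\gamma s}\mathbf e+O(e^{2\gamma s})\tag{10}
$$

on every half-line $s\le s_0$. The constants are uniform for bounded $\zeta$.

By uniqueness, this solution depends only on the product $\zeta e^{\gamma s}$, and we denote it by $g_{\zeta e^{\gamma s}}$. Changing the phase of $\zeta$ is a gauge rotation, so there is essentially one orbit. We define

$$
F_o(\zeta)=\langle g_\zeta|o|g_\zeta\rangle,\qquad A(\zeta)=F_a(\zeta).
$$

Then $A(e^{i\vartheta}\zeta)=e^{i\vartheta}A(\zeta)$ and $A(\zeta)=\zeta+O(|\zeta|^2)$. Conservation of $\langle g|n|g\rangle$ gives $|A|^2\le n_0$.

## 4. Nonequilibrium solution

### 4.1. Long-range hopping

Define the ordering time $T$ and the domain size $\ell$ as the large solution of

$$
Ze^{2\gamma T}=(4\pi\ell^2)^{d/2},\qquad \ell^2=\frac{\lambda[(2n_0+1)U-\lambda]}{24\gamma}R^2T,\qquad Z=\frac{n_0(n_0+1)U\lambda}{4\gamma^2}.\tag{11}
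$$

Thus $2\gamma T=\ln z+\frac d2\ln\ln z+O(1)$. Let $\xi(\theta)$, $\theta\in\mathbb R^d$, be the centred complex Gaussian field with

$$
\mathbb E\,\xi(\theta)\xi(\theta')=0,\qquad \mathbb E\,\xi(\theta)^*\xi(\theta')=e^{-(\theta-\theta')^2/4}.
$$

**Theorem 1.** *Fix $d$, $n_0$, $U$ and $\lambda$ satisfying Eq. (7). Let $R\to\infty$, with any $L\ge RT$ and no occupation cutoff.*

*(a) For $0\le t\le T$, $\langle q_x(t)\rangle\le Ce^{-3\gamma(T-t)/4}$.*

*(b) For finite matrices $o^{(j)}$, real numbers $s_j$ and sites with $r_j/\ell\to\theta_j$,*

$$
\big\langle O^{(1)}_{r_1}(T+s_1)\cdots O^{(p)}_{r_p}(T+s_p)\big\rangle\to\mathbb E\prod_{j=1}^pF_{o^{(j)}}\big(e^{\gamma s_j}\xi(\theta_j)\big).\tag{12}
$$

*(c) For $r/\ell\to\theta$ and $r'/\ell\to\theta'$,*

$$
\big\langle B_r^\dagger(T+s)B_{r'}(T+s')\big\rangle\to\mathbb E\big[A(e^{\gamma s}\xi(\theta))^*A(e^{\gamma s'}\xi(\theta'))\big].\tag{13}
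$$

Since $L$ may be arbitrarily large, the thermodynamic limit can be taken first. The order of the operators in Eq. (12) is arbitrary, so the theorem covers every contour ordering.

#### 4.1.1. The Gaussian seed

Let $\delta(t)=e^{\gamma(t-T)}$. We define the seed operators, which act at time zero, by

$$
\hat\xi_r=c_0\,D(S_Tw^{r,1}).
$$

Since $v|n_0\rangle=iu|n_0\rangle$ and $v^\dagger|n_0\rangle=iu^\dagger|n_0\rangle$, Eq. (6) gives $\langle\hat\xi_r\hat\xi_{r'}\rangle=0$ and

$$
\langle\hat\xi_r^\dagger\hat\xi_{r'}\rangle=\langle\hat\xi_{r'}\hat\xi_r^\dagger\rangle=|c_0|^2\int_k\hat w_k^2e^{ik\cdot(r'-r)}\Big(\cosh^2\gamma_kT+\frac{\alpha_k^2}{\gamma_k^2}\sinh^2\gamma_kT\Big).\tag{14}
$$

We have $\mathrm{Re}\,\gamma_k\le\gamma-c\min(1,R^2k^2)$. Also $2\gamma_kT=2\gamma T-k^2\ell^2[1+o(1)]$ for $Rk\to0$. The sum is therefore dominated by $k\sim1/\ell$, and it becomes an integral because $L/\ell\to\infty$. Using $|c_0|^2(1+\alpha/\beta)/4=Z$ and Eq. (11), we find that Eq. (14) tends to $e^{-(\theta-\theta')^2/4}$.

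On the dominant modes, $e^{t\mathcal L_k}$ is a scalar times a rank-one projector onto $\mathbf e$, up to a vanishing relative error. The same Laplace estimate therefore gives, in the $\ell^2$ norm $|\cdot|_2$,

$$
|S_tw^{x,j}|_2\le C(1+|T-t|)^C\delta(t),\qquad \big|\delta(t)^{-1}S_tw^{x,j}-e_jc_0S_Tw^{r,1}\big|_2\to0 .\tag{15}
$$

The limit holds for bounded $|T-t|$ and $|x-r|/R$. For $t<T/2$ the first bound follows directly from $\|e^{t\mathcal L_k}\|\le C(1+t)e^{\gamma t}$.

Each seed is a sum of independent, bounded, mean-zero single-site operators. Its coefficients are bounded in $\ell^2$ and tend to zero in the maximum norm, by Eq. (8). In any moment, the terms in which a site occurs more than twice therefore vanish in the limit, and Wick's rule remains. By Eq. (14) the contractions do not depend on the operator order. Hence, for every polynomial $G$ in finitely many seeds and their adjoints,

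$$
\langle G(\hat\xi)\rangle\to\mathbb E\,G(\xi).\tag{16}
$$

#### 4.1.2. From the seed to the many-body state

The central estimate says that the part of the initial state on which the seed is close to $\zeta$ follows the orbit with that label. Let $o$ be a Hermitian finite matrix, let $r/\ell\to\theta$, and fix $s$ and $K$. Appendices B and C show that, for $|\zeta|\le K$ and every polynomial $G$,

$$
\limsup_{R\to\infty}\Big\|\big[O_r(T+s)-F_o(e^{\gamma s}\zeta)\big]^2G(\hat\xi)\Psi_0\Big\|\le C\Big(\mathbb E\,|\xi(\theta)-\zeta|^4|G(\xi)|^2\Big)^{1/2},\tag{17}
$$

with $C$ independent of $\zeta$ and $G$. Part (a) is also proved there. The initial state is a coherent superposition of all values of $\zeta$, so we still have to rule out interference between them.

It suffices to prove convergence along an arbitrary free ultrafilter in $R$. Bounded sequences of vectors then form a Hilbert space, with the limiting inner product and with null sequences removed. The sequence $O_r(T+s)$ defines a bounded self-adjoint operator $O$ on this space.

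By Eq. (16), the map $G\mapsto G(\hat\xi)\Psi_0$ extends to an isometry $\iota$ on the square-integrable functions of $\xi(\theta_1),\dots,\xi(\theta_p)$. Polynomials are also dense for the weight $1+|\xi(\theta)|^4$. Thus Eq. (17) holds for $\iota G$ whenever its right side is finite.

Write $F=F_o(e^{\gamma s}\xi(\theta))$. Suppose that $G$ is supported where $|\xi(\theta)|\le K$ and $F$ lies in an interval $\mathcal J$. Divide the disc $|\xi(\theta)|\le K$ into $O(\varepsilon^{-2})$ squares of side $\varepsilon$, and split $G=\sum_iG_i$ accordingly. Apply Eq. (17) to each piece, with $\zeta$ chosen in its support. For any $\Delta>0$,

$$
\big\|\mathbf 1_{\mathrm{dist}(O,\mathcal J)\ge\Delta}\,\iota G\big\|\le\frac{C\varepsilon^2}{\Delta^2}\sum_i\|G_i\|\le\frac{C\varepsilon}{\Delta^2}\|G\|.
$$

Letting $\varepsilon\to0$ shows that $\iota G$ lies in the spectral subspace of $O$ for the closure of $\mathcal J$.

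Now take any $G$ supported in the disc, and split it according to consecutive intervals of length $\Delta$ for $F$. For each piece $G'$, the vector $O\iota G'-\iota(FG')$ lies in the corresponding spectral subspace and has norm at most $2\Delta\|G'\|$. Subspaces of non-adjacent intervals are orthogonal, so $\|O\iota G-\iota(FG)\|\le4\Delta\|G\|$. Letting $\Delta\to0$ and $K\to\infty$ gives

$$
O\,\iota G=\iota(FG)\quad\text{for all square-integrable }G .
$$

By linearity this extends to non-Hermitian $o$. Applying it $p$ times, starting from $G=1$, proves Eq. (12).

For part (c), energy conservation, translation invariance and $\hat w_k\le1$ give $\frac U2\langle\nu_x^2(t)\rangle\le\lambda n_0$. Replacing $a$ by the finite matrix $a\mathbf 1_{n\le n_1}$ therefore changes $B_r(t)\Psi_0$ by at most $Cn_1^{-1/2}$ in norm, uniformly in $t$, $R$ and $L$. We apply Eq. (12) and let $n_1\to\infty$, using dominated convergence on the right side. This completes the proof of Theorem 1.

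#### 4.1.3. Comparison with the one-loop and HFB approximations

Expand $A(e^{\gamma s}\xi)$ in the orthonormal functions $\xi L_j^{(1)}(|\xi|^2)/\sqrt{j+1}$, where $L_j^{(1)}$ is a Laguerre polynomial. These are Hermite polynomials of degree $2j+1$ in the real and imaginary parts of $\xi$. By Mehler's formula, the right side of Eq. (13) equals

$$
\sum_{j\ge0}A_j(s)^*A_j(s')\,e^{-(2j+1)(\theta-\theta')^2/4},\qquad A_j(s)=\int_0^\infty\!dy\,\frac{e^{-y}\sqrt y\,L_j^{(1)}(y)}{\sqrt{j+1}}\,A(e^{\gamma s}\sqrt y).\tag{18}
$$

The one-loop approximation gives the single term $e^{\gamma(s+s')}e^{-(\theta-\theta')^2/4}$, which Eq. (18) approaches as $s,s'\to-\infty$. At later times the one-loop result grows without bound, whereas Eq. (18) never exceeds $n_0$ in modulus.

Because $A$ is bounded and nonzero, it is not a polynomial. Infinitely many $A_j(s)$ are therefore nonzero at every $s$, and the exact equal-time correlation function is never a single Gaussian in space.

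For $o=u+u^\dagger$, Eq. (12) also shows that $O_r(T+s)$ has a bounded, non-degenerate limiting distribution. No closure that treats this field as Gaussian can therefore be exact during saturation, however large $z$ is. In the symmetric state, the HFB self-energy of Ref. [9] adds only a momentum-independent term to the one-loop one. We expect such a term to change the amplitude of the $j=0$ contribution and to miss the others, but we have not analysed those equations.

### 4.2. Nearest-neighbour hopping

In this subsection $\lambda>0$ is arbitrary and the occupation numbers are restricted to $n\le n_{\max}$, where $n_{\max}>n_0$.

**Theorem 2.** *Let $b_0=U/[8(2n_0+1)\lambda]$. For all $d\ge1$, $L\ge3$ and $t\ge0$,*

$$
\langle\nu_x(t)\rangle\le\frac{64\,n_0(n_0+1)\lambda^2}{U^2z}+\frac{64\,\lambda n_{\max}}U\exp\Big(16\lambda n_{\max}t-\frac{b_0^2d}2\Big).\tag{19}
$$

*In particular, the density of excitations stays $O(1/z)$ for all $t\le b_0^2z/(128\lambda n_{\max})$.*

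The derivation combines energy conservation with the fact that an exponentially small fraction of the modes has an appreciable kinetic energy.

Write $\rho=\langle\nu_x(t)\rangle$ and $a=P+Q^\dagger$, with $P=aq$ and $Q=\sqrt{n_0}\,|n_0\rangle\langle n_0-1|$. The structure factors $S_k^P=\langle P_k^\dagger P_k\rangle$ and $S_k^Q=\langle Q_k^\dagger Q_k\rangle$ at time $t$ satisfy

$$
\int_kS^P_k\le(n_0+1)\rho,\qquad \int_kS^Q_k\le n_0\rho .
$$

The difference $\langle Q_kQ_k^\dagger\rangle-S_k^Q$ is independent of $k$ and at most $n_0$. Also $\int_k\hat w_k=0$ and $\int_k\hat w_k^2=1/z$. The energy is zero, so translation invariance and the Cauchy-Schwarz inequality give

$$
\frac U2\rho\le\frac U2\langle\nu_x^2\rangle=\lambda\int_k\hat w_k\langle a_k^\dagger a_k\rangle\le2\lambda\int_k|\hat w_k|(S_k^P+S_k^Q)+2\lambda\sqrt{n_0(n_0+1)\rho/z}.\tag{20}
$$

The modes with $|\hat w_k|\le b_0$ contribute at most $U\rho/4$ to the right side. By Hoeffding's inequality [20], the remaining modes make up a fraction at most $2e^{-b_0^2d/2}$.

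For those modes we use a Lieb-Robinson estimate [21,22]. Fix a site $y$ and let $\mathcal C_x(t)=\sup_{\|o\|\le1}\|[o_x(t),q_y]\|$. Let $H_x$ be the sum of the hopping terms that involve $x$. In the interaction picture with respect to $\sum_xh_x$, the standard commutator inequality reads

$$
\mathcal C_x(t)\le\delta_{xy}+2\int_0^t\|[H_x(t'),q_y]\|\,dt'\le\delta_{xy}+4\lambda n_{\max}\int_0^t\Big(\mathcal C_x+\sum_{x'}w_{xx'}\mathcal C_{x'}\Big)dt'.
$$

Hence $\sum_x\mathcal C_x(t)\le e^{8\lambda n_{\max}t}$.

The vector $P_k(t)\Psi_0$ is orthogonal to $\Psi_0$, because it has a different particle number. Moreover $1-|\Psi_0\rangle\langle\Psi_0|\le\sum_yq_y$, as in the Efron-Stein inequality [23]. It follows that

$$
S_k^P\le\sum_y\|[q_y,P_k(t)]\Psi_0\|^2\le n_{\max}e^{16\lambda n_{\max}t},
$$

and likewise for $S_k^Q$. Equation (20) now becomes

$$
\rho\le\frac{32\lambda n_{\max}}Ue^{16\lambda n_{\max}t-b_0^2d/2}+\frac{8\lambda}U\sqrt{n_0(n_0+1)\rho/z}.
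$$

Since $\rho\le p_1+p_2\sqrt\rho$ implies $\rho\le2p_1+p_2^2$, Eq. (19) follows.

## 5. Discussion and Conclusions

For long-range hopping we have obtained the correlations of the BHM through the whole formation of the condensate. The diffusive length found at first order in $1/z$ [15] is the true domain size. Saturation is described by a nonlinear image of a Gaussian field, as in the classical theories [17–19]. Here the randomness comes entirely from the initial quantum state, and the nonlinear map is the unstable Gutzwiller orbit. Equation (18) requires only the solution of one single-site equation, and provides an exact test for closures such as that of Ref. [9].

Our two results show that the coordination number alone does not fix the ordering time. The unstable modes form a fraction of order $1/z$ of all modes for long-range hopping, but an exponentially small fraction on the hypercubic lattice.

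Both results have limits. Theorem 1 gives no rate of convergence and concerns times within $O(1)$ of $T$, so it does not address later coarsening. Theorem 2 needs an occupation cutoff, its constants are far from optimal, and it is only a lower bound on the lifetime. The one-loop equations suggest that the linear law is sharp, but we have not proved this. Neither theorem is quantitative for nearest-neighbour hopping in $d\le3$.

## Appendix A. Construction of the unstable orbit

Equation (9) is globally well posed [14] and conserves $\langle g|n|g\rangle$, which bounds $|\phi|^2$. Let $\varrho=\langle g|\nu|g\rangle^{1/2}$, so that $|\phi|\le C\varrho$. Equation (3), and Eq. (4) with $B_x$ replaced by $\phi$, give

$$
\dot{\mathbf m}=\mathcal L_0\mathbf m+O(\varrho^2),\qquad \phi=\tfrac12(\eta_+m_1+i\eta_-m_2)+O(\varrho^2),\tag{A.1}
$$

$$
|\dot\varrho|\le C|\phi|,\qquad \Big|\frac d{ds}\|\nu^pg\|\Big|\le C_p|\phi|\,(1+\|\nu^pg\|).\tag{A.2}
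$$

*Existence.* Start at time $-S$ from a state in the span of $|n_0\rangle$ and $|n_0\pm1\rangle$, with $\mathbf m=\zeta e^{-\gamma S}\mathbf e$ and $\varrho=O(e^{-\gamma S})$. As long as $\varrho\le e^{3\gamma s/4}$, Duhamel's formula gives $\mathbf m=\zeta e^{\gamma s}\mathbf e+O(e^{3\gamma s/2})$. Equation (A.2) then gives $\varrho\le Ce^{\gamma s}$. This improves the assumption for all $s\le s_1$, with $s_1$ independent of $S$.

Reinserting this bound yields Eq. (10) on $[-S,s_1]$. Since $\phi$ is bounded, Eq. (A.2) extends it to any $s_0$. By the Arzelà-Ascoli theorem, a subsequence converges as $S\to\infty$ to a solution satisfying Eq. (10).

*Uniqueness.* For two such solutions let $\Delta(s)=\||g\rangle\langle g|-|g'\rangle\langle g'|\|$ and $M=\sup_{s\le s_1}e^{-\gamma s}\Delta(s)<\infty$. Their remainders in Eq. (A.1) differ by at most $Ce^{\gamma s}\Delta$. Duhamel's formula from $-\infty$ gives $|\mathbf m-\mathbf m'|+|\phi-\phi'|\le CMe^{2\gamma s}$.

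Unitarity gives $\Delta(s)\le C\int_{-\infty}^s|\phi-\phi'|\,ds'$. Thus $M\le Ce^{\gamma s_1}M$, and $M=0$ for sufficiently negative $s_1$. Gronwall's inequality extends the equality to all times.

## Appendix B. Fluctuations about the orbit

We count the sites that deviate from a product state, following Refs. [14,24,25].

### B.1. Moving frame

Fix $|\zeta|\le K$ and let $g(t)=g_{\zeta\delta(t)}$ for $t\le T+s$. Choose its phase so that $\langle g|\dot g\rangle=0$ and $g\to|n_0\rangle$ as $t\to-\infty$. Define a unitary by

$$
\dot V=(|\dot g\rangle\langle g|-|g\rangle\langle\dot g|)V,\qquad V(-\infty)=1,
$$

so that $V|n_0\rangle=g$. By Eq. (10) and two iterations of this equation, $\|(1+n)^p(V-1)(1+n)^p\|\le C_p\delta$ for all $p$.

After applying $V^\dagger$ on every site, the Hamiltonian is, up to a scalar,

$$
H'=\sum_xh'_x-\lambda\sum_{x,y}w_{xy}\tilde a_x^\dagger\tilde a_y,\qquad \tilde a=V^\dagger aV-\phi,\tag{B.1}
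$$

where $h'=V^\dagger(H_{\rm MF}-\langle g|H_{\rm MF}|g\rangle)V-iV^\dagger\dot V$. Equation (9) gives $h'|n_0\rangle=0$. Equation (4) holds with $h'$, $\tilde a$ and $b_x=\sum_yw_{xy}\tilde a_y$ in place of $h$, $a$ and $B_x$.

We say that a single-site operator $o$ has *size* $M$ if $\langle n_0|o|n_0\rangle=0$ and

$$
|\langle m|o|m'\rangle|\le M(1+|m-n_0|)^{1/2}(1+|m-m'|)^{-10}.
$$

Then $\tilde a$ has size $C$, while $\tilde a-a$ and $h'-h$ have size $C\delta$. Their elements decay faster than any power of $|m-m'|$, so the same bounds hold for their commutators with $\nu$.

### B.2. Bounds on sums of single-site operators

For weights $0\le\omega_x\le1$ let

$$
\mathcal N=1+\sum_x\omega_x\nu_x,\qquad \|\Psi\|_k=\|\mathcal N^{k/2}\Psi\| .
$$

Let $W>0$ be a function of the occupation numbers that changes by at most a factor $(1+|j|)^3$ when one of them changes by $j$. Examples are $\mathcal N^{k/2}$ with $|k|\le6$. For $o$ of size $M$, and $f$ supported where $\omega>0$, we claim

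$$
\|W(oq)_x\Psi\|\le CM\|W\nu_x^{1/2}\Psi\|,\tag{B.2}
$$

$$
\Big\|W\sum_xf_xo_x\Psi\Big\|\le CM\,|f/\sqrt\omega|_2\,\|W\mathcal N^{1/2}\Psi\|,\tag{B.3}
$$

$$
\Big\|\sum_xf_x(qoq)_x\Psi\Big\|_k\le CM\,|f/\omega|_\infty\|\Psi\|_{k+2}\qquad(|k|\le2).\tag{B.4}
$$

Equation (B.2) follows by writing $o$ as a sum of weighted shifts, one for each value of $m-m'$. It remains true with exponent 4 in the condition on $W$.

For Eq. (B.3), split $o=oq+qo(1-q)$. The first part is bounded by summing Eq. (B.2) with the Cauchy-Schwarz inequality. The adjoint of the second part is of the first type. We apply that bound with the weight $W^{-1}\mathcal N^{-1/2}$ and take adjoints.

For Eq. (B.4), sum the inequality $|\langle\Phi,(qoq)_x\Psi\rangle|\le CM\|\nu_x^{1/2}\Phi\|_{-k-1}\|\nu_x^{1/2}\Psi\|_{k+1}$ in the same way.

### B.3. Remainder in the one-loop equation

Suppose that $\omega$ is positive and changes by at most a factor $e$ over a distance $R$. Set

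$$
|f|_*=\sum_x\omega_x^{-1}\max_{|y-x|\le2R}|f_y| .
$$

Then $|f/\omega|_\infty\le C|f|_*/z$ and $|f/\sqrt\omega|_2\le C|f|_*/\sqrt z$. The same bounds hold for the convolution $w*f$.

Let $X(f)=D(f)+D(f)^\dagger$, and let $\mathcal R(f)$ be $i[H',X(f)]$ minus its one-loop value. By Eq. (4), $\mathcal R(f)$ and its adjoint consist of three kinds of terms:

1. Sums of single-site operators of size $C\delta$, with coefficients $f$ or $w*f$. These come from $h'-h$ and $\tilde a-a$, and are bounded by Eq. (B.3).
2. Sums of $qaq$ or $qa^\dagger q$ with coefficients $w*f$, which are bounded by Eq. (B.4).
3. Terms $\sum_xf_x\tau_xb_x$, or similar terms with $b_x^\dagger$, where $\tau$ has size $C$. Here $\tau$ is a commutator of $u$ or $v$ with $\tilde a^\dagger$ or $\tilde a$, minus its value in $|n_0\rangle$.

The terms of the third kind factorise as $\sum_r(\sum_x\chi_{rx}f_x\tau_x)(\sum_y\chi_{ry}\tilde a_y)$, and Eq. (B.3) applies to each factor. Altogether, for $k=0,1$,

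$$
\|X(f)\Psi\|_k\le\frac{C|f|_*}{\sqrt z}\|\Psi\|_{k+1},\qquad \|\mathcal R(f)\Psi\|_k\le C|f|_*\Big(\frac{\|\Psi\|_{k+2}}z+\frac{\delta\|\Psi\|_{k+1}}{\sqrt z}\Big).\tag{B.5}
$$

## Appendix C. Propagation through the instability

We now prove Eq. (17). Let $t_f=T+s$ and $\sigma(t)=t_f+1-t$ for $0\le t\le t_f$. Constants may depend on $s$, $K$ and $o$. They depend on $G$ only where we write $C_G$.

For every $\epsilon>0$ and every $p$, the function $\delta^\epsilon\sigma^p$ and its time integral are bounded uniformly in $R$. By Eq. (11),

$$
\frac1{z\delta^2}=CT^{d/2}e^{-2\gamma t}\le C\sigma^{d/2},\tag{C.1}
$$

and the left side tends to zero at fixed $\sigma$.

### C.1. Damped evolution

As in light-cone estimates for bosons [26], we use weights that contract in time:

$$
\omega_x(t)=\exp\big[-(|x-r|/R-c_*\sigma)_+\big],\qquad I(t)=\{x:|x-r|\le R(c_*\sigma+1)\}.
$$

The constant $c_*\ge\max(1,C_1)$ is fixed below. We have $\sum_x\omega_x\le Cz\sigma^d$. Also $\dot{\mathcal N}=-c_*\mathcal N_{\rm out}$, where $\mathcal N_{\rm out}$ is the sum of $\omega_x\nu_x$ over $|x-r|>c_*R\sigma$.

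In the moving frame we solve the auxiliary equation

$$
\dot\Psi=-iH'\Psi-\frac{\mathcal N}{z\delta}\Psi,\qquad \Psi(0)=V(0)^{\dagger\otimes\Lambda}G(\hat\xi)\Psi_0 .\tag{C.2}
$$

The damping will absorb the nonlinear terms at little cost in norm.

At fixed $L$, the commutators of $H'$ with powers of $1+\sum_x\nu_x$ are bounded by the same powers, and $\mathcal N$ commutes with them. Truncating in $\sum_x\nu_x$ and removing the truncation therefore gives a contractive propagator under which all moments stay finite. This justifies the differentiations below. By Duhamel's formula, the undamped solution satisfies

$$
\|\Psi_{\rm true}(t)-\Psi(t)\|\le\int_0^t\frac{\|\Psi\|_2}{z\delta}\,dt' .\tag{C.3}
$$

Let $\mathcal F(t)$ be the set of test functions $w^{x,j}$ and $iw^{x,j}$ with $x\in I(t)$ and $j=1,2$. We measure the collective field by

$$
Y(t)=z\max_{f\in\mathcal F(t)}\|X(f)^2\Psi(t)\| .
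$$

### C.2. Growth of the number of excitations

From Eq. (C.2),

$$
\frac d{dt}\|\Psi\|_2^2=2\,\mathrm{Re}\langle\mathcal N\Psi,i[H',\mathcal N]\Psi\rangle-2c_*\langle\Psi,\mathcal N\mathcal N_{\rm out}\Psi\rangle-\frac{2\|\Psi\|_3^2}{z\delta}.
$$

The operator $[h',\nu]=q[h'-h,\nu]q$ has size $C\delta$. By Eq. (B.4) it contributes at most $C\delta\|\Psi\|_2^2$.

Each hopping term in the commutator is $\omega_x$ times a product of $b_x$ or $b_x^\dagger$ with an operator $\tau_x$ of size $C$. Split $\tau=\tau q+q\tau(1-q)$. Move the first part onto the ket and the second onto the bra, and apply Eq. (B.2). Reordering produces only an on-site commutator with coefficient $w_{xx}=1/z$. Equation (B.3) gives $\|[b_x,\mathcal N]\Psi\|_{-1}\le Cz^{-1/2}\|\Psi\|_0$, and likewise for $b_x^\dagger$. The term is therefore at most

$$
C\omega_x\Big(\|\nu_x^{1/2}\Psi\|_1\,\mathcal B_x+\frac1z\|(1+\nu_x)^{1/2}\Psi\|_1^2\Big),\qquad \mathcal B_x=\|b_x\Psi\|_1+\|b_x^\dagger\Psi\|_1+\frac{\|\Psi\|_0}{\sqrt z}.
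$$

The second part sums to at most $C(\|\Psi\|_2^2/z+\sigma^d\|\Psi\|_1^2)$.

*Sites outside $I$.* Apply Eq. (B.3) with $W=\mathcal N^{1/2}$, taking as weights the indicator function of $|y-x|<R$. This gives

$$
\mathcal B_x^2\le\frac Cz\Big(\|\Psi\|_1^2+\sum_{|y-x|<R}\|\nu_y^{1/2}\Psi\|_1^2\Big).
$$

These sites thus contribute at most $C_2\langle\Psi,\mathcal N\mathcal N_{\rm out}\Psi\rangle+C\sigma^d\|\Psi\|_1^2$, with $C_2$ independent of $c_*$. We choose $c_*\ge C_2$, so that the contracting weights absorb the first term.

*Sites in $I$.* These contribute at most $C\sigma^{d/2}\|\Psi\|_2\max_{x\in I}\sqrt z\,\mathcal B_x$. For $X=X(f)$ with $f\in\mathcal F$,

$$
\|X\Psi\|_1^2=\langle X^2\Psi,\mathcal N\Psi\rangle+\langle X\Psi,[\mathcal N,X]\Psi\rangle\le\frac{Y\|\Psi\|_2+C\|\Psi\|_1^2}z .
$$

Splitting $\tilde a$ into $\tilde a-a$ and the terms of Eq. (3) then gives

$$
\sqrt z\,\mathcal B_x\le C\Big(\sqrt{Y\|\Psi\|_2}+\|\Psi\|_1+\frac{\|\Psi\|_3}{\sqrt z}+\delta\|\Psi\|_2\Big).
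$$

We collect these terms, using $\|\Psi\|_1^2\le\|\Psi\|_0\|\Psi\|_2$, Eq. (C.1) and Young's inequality. Half of the damping absorbs the term containing $\|\Psi\|_3$, and we obtain

$$
\frac d{dt}\|\Psi\|_2^2+\frac{\|\Psi\|_3^2}{z\delta}\le C(\sigma^{-2}+\delta\sigma^C)\|\Psi\|_2^2+C\sigma^C\big(Y^2+\|\Psi\|_0^2\big).\tag{C.4}
$$

The coefficient of $\|\Psi\|_2^2$ has a bounded time integral, and $\|\Psi\|_0\le C_G$. Define

$$
\mathcal E(t)=\sup_{t'\le t}\frac{\|\Psi(t')\|_2^2}{z^2\delta(t')^{7/2}}+\int_0^t\frac{\|\Psi\|_3^2}{z^3\delta^{9/2}}\,dt'.
$$

Multiplying Eq. (C.4) by the decreasing function $z^{-2}\delta^{-7/2}$ and applying Gronwall's inequality gives

$$
\mathcal E(t)\le C\mathcal E(0)+C\int_0^t\delta^{1/2}\sigma^C\,\frac{Y^2+C_G^2}{(z\delta^2)^2}\,dt'.\tag{C.5}
$$

### C.3. Growth of the collective field

Fix $t$ and $f\in\mathcal F(t)$, centred at $x$, and let $f_{t'}=S_{t-t'}f$. At time $t'$,

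$$
\omega_y^{-1}\le\exp\big[(|y-x|/R+1-c_*(t-t'))_+\big].
$$

We use the first bound of Eq. (8) for $|y-x|\le c_*R(t-t')$ and the second bound elsewhere. This gives $|f_{t'}|_*\le C\sigma(t')^C\delta(t)/\delta(t')$.

With $X=X(f_{t'})$, the vector $X^2\Psi(t')$ obeys Eq. (C.2) with the source

$$
\Big(\mathcal RX+X\mathcal R+\frac{[\mathcal N,X^2]}{z\delta}\Big)\Psi .
$$

By Eqs. (B.3), (B.5) and (C.1), the source has norm at most $C|f_{t'}|_*^2\big(z^{-3/2}\|\Psi\|_3+\delta\sigma^C\|\Psi\|_2/z\big)$. The propagator is a contraction, so

$$
\frac{Y(t)}{z\delta(t)^2}\le Y_0(t)+C\int_0^t\sigma^C\Big(\frac{\|\Psi\|_3}{z^{3/2}\delta^2}+\frac{\|\Psi\|_2}{z\delta}\Big)dt'\le Y_0(t)+C\,\mathcal E(t)^{1/2},\tag{C.6}
$$

where

$$
Y_0(t)=\delta(t)^{-2}\max_{f\in\mathcal F(t)}\|X(S_tf)^2\Psi(0)\| .
$$

The last step in Eq. (C.6) uses the Cauchy-Schwarz inequality and the bounded integrals of $\sigma^C\delta^{1/2}$ and $\sigma^C\delta^{3/4}$. We insert Eq. (C.6) into Eq. (C.5) and apply Gronwall's inequality again:

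$$
\mathcal E(t_f)\le C\mathcal E(0)+C\int_0^{t_f}\delta^{1/2}\sigma^C\Big(Y_0^2+\frac{C_G^2}{(z\delta^2)^2}\Big)dt .\tag{C.7}
$$

### C.4. Initial data and conclusion

On the vector $G(\hat\xi)\Psi_0$, the total $\sum_x\nu_x$ is at most the degree of $G$. We can therefore use Eq. (B.3) with $\omega\equiv1$ in the original frame.

At $t=0$, the operator $V\nu V^\dagger-\nu$ is the sum of an operator of size $C\delta(0)$ and a scalar $O(\delta(0)^2)$. Since $z\delta(0)^2=CT^{-d/2}$, this gives $\|\Psi(0)\|_2\le C_GT^C$. Hence $\mathcal E(0)\le C_GT^C\delta(0)^{1/2}\to0$.

Similarly, $VuV^\dagger=u-m_1$ and $VvV^\dagger=v-m_2$ at $t=0$, up to corrections of the same two kinds. By Eq. (10),

$$
e^{t\mathcal L_0}\mathbf m=\delta(t)\big[\zeta\mathbf e+O(\delta(0))\big].
$$

Equations (8) and (15) then show that $Y_0\le C_G\sigma^C$. They also show that, at fixed $\sigma$, the operator $\delta(t)^{-1}X(S_tf)$ transformed back to the original frame equals

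$$
\epsilon\,e_j(\hat\xi_r-\zeta)+\text{h.c.},\qquad \epsilon\in\{1,i\},
$$

up to errors that vanish as $R\to\infty$, uniformly over $f\in\mathcal F(t)$. By Eq. (16),

$$
\limsup_{R\to\infty}Y_0^2\le C\,\mathbb E\,|\xi(\theta)-\zeta|^4|G|^2\quad\text{at fixed }\sigma .
$$

Dominated convergence in Eq. (C.7), with $\sigma$ as the integration variable, gives the same bound for $\limsup\mathcal E(t_f)$.

Finally, Eq. (C.3) and the definition of $\mathcal E$ give

$$
\|\Psi_{\rm true}(t)-\Psi(t)\|\le C\delta(t)^{3/4}\mathcal E(t_f)^{1/2},\qquad \frac{\|\Psi(t)\|_2}z\le\delta(t)^{7/4}\mathcal E(t_f)^{1/2}.\tag{C.8}
$$

In the moving frame at time $t_f$, the bounded operator $O_r-F_o(e^{\gamma s}\zeta)$ is an average, with weights $w_{ry}$, of single-site operators of size $C$. By Eq. (B.3), its square maps $\Psi(t_f)$ to a vector of norm at most $C\|\Psi(t_f)\|_2/z$. Together with Eq. (C.8), this proves Eq. (17).

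For Theorem 1(a), take $\zeta=0$, $s=0$ and $G=1$. Then $V=1$ and $\mathcal E(t_f)\le C$. Since $\sum_yw_{ry}q_y\le\min(1,C\mathcal N/z)$, Eq. (C.8) and translation invariance give $\langle q_x(t)\rangle\le C\delta(t)^{3/4}$.

## References

[1] M. Greiner, O. Mandel, T. Esslinger, T. W. Hänsch, I. Bloch, Nature 415 (2002) 39.

[2] D. Chen, M. White, C. Borries, B. DeMarco, Phys. Rev. Lett. 106 (2011) 235304.

[3] S. Braun et al., Proc. Natl. Acad. Sci. USA 112 (2015) 3641.

[4] M. P. A. Fisher, P. B. Weichman, G. Grinstein, D. S. Fisher, Phys. Rev. B 40 (1989) 546.

[5] J. Dziarmaga, J. M. Mazur, arXiv:2302.13347.

[6] K. Shimizu, Y. Kuno, T. Hirano, I. Ichinose, arXiv:1711.08882.

[7] K. Sengupta, N. Dupuis, Phys. Rev. A 71 (2005) 033629.

[8] M. P. Kennett, D. Dalidovich, Phys. Rev. A 84 (2011) 033620.

[9] M. R. C. Fitzpatrick, M. P. Kennett, arXiv:1801.01776.

[10] M. R. C. Fitzpatrick, M. P. Kennett, Phys. Rev. A 98 (2018) 053618.

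[11] A. Mokhtari-Jazi, M. R. C. Fitzpatrick, M. P. Kennett, Phys. Rev. A 103 (2021) 023334.

[12] B. Sciolla, G. Biroli, arXiv:1108.5068.

[13] M. Snoek, arXiv:1101.5006.

[14] S. Farhat, D. Périce, S. Petrat, arXiv:2501.05304.

[15] P. Navez, R. Schützhold, arXiv:1008.1548.

[16] P. M. Chesler, A. M. García-García, H. Liu, arXiv:1407.1862.

[17] M. Suzuki, Prog. Theor. Phys. 56 (1976) 77.

[18] K. Kawasaki, M. C. Yalabik, J. D. Gunton, Phys. Rev. A 17 (1978) 455.

[19] A. De Masi, E. Orlandi, E. Presutti, L. Triolo, Nonlinearity 9 (1996) 53.

[20] W. Hoeffding, J. Amer. Statist. Assoc. 58 (1963) 13.

[21] E. H. Lieb, D. W. Robinson, Commun. Math. Phys. 28 (1972) 251.

[22] B. Nachtergaele, Y. Ogata, R. Sims, J. Stat. Phys. 124 (2006) 1.

[23] B. Efron, C. Stein, Ann. Statist. 9 (1981) 586.

[24] P. Pickl, Lett. Math. Phys. 97 (2011) 151.

[25] M. Lewin, P. T. Nam, B. Schlein, Amer. J. Math. 137 (2015) 1613.

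[26] J. Faupin, M. Lemm, I. M. Sigal, Commun. Math. Phys. 394 (2022) 1011.
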